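\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\Cy}{\mathsf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ch}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\HA}{\mathsf{HA}}
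\newcommand{\HS}{\mathsf{HS}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\TW}{\mathsf{TW}}
\newcommand{\AS}{\mathsf{AS}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\PA}{\mathsf{PA}}

\begin{document}

\title[Quasiprimitive local actions]{Quasiprimitive local actions of digraphs\\ and a question of Newman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two permutation groups are \emph{compatible} if they are the in- and out-local actions of a finite vertex-transitive digraph. Giudici, Glasby, Li and Verret showed that compatible quasiprimitive groups are abstractly isomorphic, apart from two exceptional pairs of types. We prove that every permutation group compatible with a primitive affine group is permutation isomorphic to it. This answers a question of Newman: in a finite soluble group, a subgroup isomorphic to a maximal subgroup is maximal. We also determine exactly when two quasiprimitive groups are compatible, unless they are isomorphic and both of almost simple type or both of product action type. In those two cases we obtain partial results.
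\end{abstract}

\maketitle

\section{Introduction}

Digraphs, and groups other than free groups, are finite throughout. Let $G$ be a vertex-transitive group of automorphisms of a digraph. The stabiliser of a vertex induces a permutation group $L_-$ on the in-neighbours of that vertex and a permutation group $L_+$ on its out-neighbours. These are the \emph{in-} and \emph{out-local actions}, and two permutation groups arising in this way are \emph{compatible}. Giudici, Glasby, Li and Verret~\cite{GGLV} posed the problem of finding all compatible pairs. For transitive groups, this is the older problem of describing paired subconstituents.

Early contributions are due to Sims (see~\cite{Quirin}), Cameron~\cite{Cameron} and Knapp~\cite{Knapp}. Knapp showed that a transitive group which is $2$-homogeneous or has prime degree is compatible only with groups permutation isomorphic to it. He also studied \emph{quasiprimitive} groups, the nontrivial permutation groups in which only the trivial normal subgroup is intransitive, and proved that if two of these are compatible then one is a quotient of the other. The main result of~\cite{GGLV} sharpens this, using Praeger's eight types (see Section~\ref{sec:types}): compatible quasiprimitive groups are abstractly isomorphic unless their types are $(\HS,\AS)$ or $(\HC,\TW)$. This is only a necessary condition, it does not compare the actions of isomorphic groups, and it needs both groups to be quasiprimitive. The later papers of Ding and Verret~\cite{DV1,DV2} concern regular groups.

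Our first theorem makes no assumption on the second group, and determines its action.

\begin{theorem}\label{th:affine}
Let $L_-$ be a primitive group of affine type. Every permutation group compatible with $L_-$ is permutation isomorphic to $L_-$.
\end{theorem}

M.~Newman asked whether a subgroup of a soluble group must be maximal if it is isomorphic to a maximal subgroup. Isaacs and Robinson~\cite{IR} proved this when the subgroup is supersoluble or has abelian Sylow $2$-subgroups. Glauberman and Robinson~\cite{GR} proved it unless the index is a power of $2$ or $3$, and further reductions appear in~\cite{LXZ}. To our knowledge, these two cases have remained open. Soluble primitive groups are affine, so Theorem~\ref{th:affine} and the criterion recalled in Section~\ref{sec:witness} give a complete answer.

\begin{corollary}\label{cor:newman}
Let $H_-$ and $H_+$ be isomorphic subgroups of a soluble group $H$. If $H_-$ is maximal, then so is $H_+$, and the groups induced by $H$ on the cosets of $H_-$ and of $H_+$ are permutation isomorphic.
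\end{corollary}

In the second half of the paper, $L_-$ and $L_+$ are both quasiprimitive. For $\eps\in\{\pm\}$, let $A_\eps$ be a point-stabiliser in $L_\eps$ and let $B_\eps=A_\eps\cap\soc(L_\eps)$. If a group $G$ acts on a group $U$, then $\Aut_G(U)$ denotes the induced subgroup of $\Aut(U)$.

\begin{theorem}\label{th:class}
Let $L_-$ and $L_+\le\Sym(\Omega)$ be quasiprimitive groups with $|L_-|\ge|L_+|$. Exclude the case where they are abstractly isomorphic and both have type $\AS$ or both have type $\PA$. Then they are compatible if and only if one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item They are permutation isomorphic, of type $\HA$, $\HS$ or $\HC$.
\item They are abstractly isomorphic and both have type $\TW$.
\item They are abstractly isomorphic, both have type $\SD$ or both have type $\CD$, and $\Aut_{A_-}(B_-)\cong\Aut_{A_+}(B_+)$.
\item The socle $M$ of $L_+$ is nonabelian and regular, and $L_-$ is permutation isomorphic to $C_{\Sym(\Omega)}(M)L_+$.
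\end{enumerate}
\end{theorem}

Thus (d) lists all compatible pairs of nonisomorphic quasiprimitive groups. Its types are $(\HS,\AS)$ and $(\HC,\TW)$, so we recover \cite[Theorem~1.2]{GGLV}, which is not used in our proofs.

We do not have a complete criterion in the excluded cases, but the next theorem applies to them. Two pairs $(U,\Gamma)$ and $(U',\Gamma')$, with $\Gamma\le\Aut(U)$ and $\Gamma'\le\Aut(U')$, are \emph{equivalent} if some isomorphism $U\to U'$ carries $\Gamma$ to $\Gamma'$. For $N\trianglelefteq G$, let $\ch(G,N)$ be the multiset of equivalence classes of pairs $(U,\Aut_G(U))$, where $U$ runs over the factors of a $G$-chief series of $N$. For a prime $p$, let $\ch_p(G,N)$ consist of the members in which $U$ is a $p$-group, and $\ch^p(G,N)$ of the others.

\begin{theorem}\label{th:mono}
Let $L_-$ and $L_+$ be abstractly isomorphic quasiprimitive groups whose socle is a nonabelian minimal normal subgroup.
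\begin{enumerate}[{\rm (a)}]
\item If they are compatible, then they have the same type, $|B_-|=|B_+|$, and $\ch^p(A_-,B_-)=\ch^p(A_+,B_+)$ for some prime $p$.
\item If $(B_-,\Aut_{A_-}(B_-))$ and $(B_+,\Aut_{A_+}(B_+))$ are equivalent, then $L_-$ and $L_+$ are compatible. The converse holds if $B_-$ is trivial or is a nonabelian minimal normal subgroup of $A_-$.
\item If $L_-$ is simple and $A_-$ has trivial Fitting subgroup, then $L_-$ and $L_+$ are compatible if and only if $A_-\cong A_+$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:affine} is independent of the classification of finite simple groups, while Theorem~\ref{th:class} uses the Schreier conjecture. The examples in Section~\ref{sec:examples} show that ``affine'' cannot be weakened to ``quasiprimitive'' in Theorem~\ref{th:affine}, that the last condition in Theorem~\ref{th:class}(c) can fail, and that the exceptional prime in Theorem~\ref{th:mono}(a) is needed.

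\section{Preliminaries}

We write $[G]$ for the multiset of composition factors of $G$, and abbreviate $\ch(G,G)$ to $\ch(G)$. By the Jordan--H\"older theorem, $\ch(G,N)$ is well defined and $\ch(G)=\ch(G,N)+\ch(G/N)$.

The Fitting subgroup, the layer and the generalised Fitting subgroup are denoted by $\bF(G)$, $\bE(G)$ and $\bF^*(G)$. Recall that $\bF^*(G)$ contains its centraliser, and that a component of $G$ centralises every normal subgroup not containing it~\cite[Section~6.5]{KS}.

\subsection{Witnesses}\label{sec:witness}
A \emph{witness} for transitive groups $L_-$ and $L_+$ is a group $H$ with subgroups $H_-$, $H_+$ and an isomorphism $\varphi\colon H_-\to H_+$, such that the group induced by $H$ on the cosets of $H_\eps$ is permutation isomorphic to $L_\eps$. By \cite[Lemma~2.2 and Theorem~3.1]{GGLV}, a group compatible with a transitive group is transitive, and two transitive groups are compatible exactly when they have a witness.

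We write $K_\eps$ for the core of $H_\eps$ in $H$. A witness is \emph{minimal} if $|H|$ is as small as possible for the given pair.

\begin{lemma}\label{lem:inv}
In a minimal witness, let $U\le H_-$ satisfy $\varphi(U)=U$ and $H=N_H(U)H_-$. Then $U=1$.
\end{lemma}
\begin{proof}
The normal closure $U^*$ of $U$ in $H$ equals $\langle U^{H_-}\rangle$. Hence $U^*\le H_-$ and $\varphi(U^*)=\langle U^{H_+}\rangle\le U^*$, so $\varphi(U^*)=U^*$. Thus $U^*\le K_-\cap K_+$, and factoring out $U^*$ gives a witness for the same pair.
\end{proof}

The next lemma is a form of Knapp's result \cite[Theorem~3.3]{Knapp}. Its proof is the reduction behind Sims' lemma; compare \cite[Section~4]{DV1}.

\begin{lemma}\label{lem:knapp}
In a minimal witness for two quasiprimitive groups, one of $K_-$ and $K_+$ contains the other.
\end{lemma}
\begin{proof}
Otherwise, quasiprimitivity gives $K_+H_-=H=K_-H_+$. Let $D=H_-\cap H_+$. Then $H_-$ induces $L_+$ on the cosets of $D$, and $H_+$ induces $L_-$ on the cosets of $D$. So $H_-$, with its subgroups $\varphi^{-1}(D)$ and $D$, is a smaller witness.
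\end{proof}

\subsection{Failure of Thompson factorisation}
For a $q$-group $S$, let $\bJ(S)$ be the subgroup generated by the elementary abelian subgroups of largest order. If $\bJ(S)\le S_0\le S$, then $\bJ(S_0)=\bJ(S)$. We use Glauberman's theorem~\cite{Glauberman} in the form given in \cite[Section~9.3]{KS}.

\begin{theorem}\label{th:glaub}
Let $G$ be a soluble group with $\bO_{q'}(G)=1$, and let $S$ be a Sylow $q$-subgroup. Put $Z_0=\Omega_1(\bZ(S))$, $Z=\langle Z_0^G\rangle$ and $G_1=\langle\bJ(S)^G\rangle$, so that $Z$ is an elementary abelian normal $q$-subgroup. If $G\ne C_G(Z_0)N_G(\bJ(S))$, then $q\in\{2,3\}$ and
\[
G_1/C_{G_1}(Z)=E_1\times\cdots\times E_r,\qquad Z=C_Z(G_1)\times W_1\times\cdots\times W_r,
\]
where $E_i\cong\SL(2,q)$ and $W_i=[Z,E_i]$ is its natural module, of order $q^2$.
\end{theorem}

\subsection{Quasiprimitive groups}\label{sec:types}
We recall the types from~\cite{P1,P2}. Let $L$ be quasiprimitive, with point-stabiliser $A$, and let $M\cong T^k$ be a minimal normal subgroup, where $T$ is simple.

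Suppose that $C=C_L(M)$ is nontrivial. Then $M$ and $C$ are regular, and each is the centraliser of the other. Either $C=M$ is abelian (type $\HA$, the primitive affine groups), or $C$ is a second minimal normal subgroup, isomorphic to $M$ (type $\HS$ if $k=1$, and $\HC$ otherwise). As $L=CA$, we see that
\begin{equation}\label{eq:hol}
\text{$L$ is permutation isomorphic to $M\rtimes\Aut_L(M)$ acting on $M$.}
\end{equation}

Suppose now that $C_L(M)=1$, so that $M=\soc(L)$, and let $B=A\cap M$. Since $L=MA$, the group $A$ is transitive on the simple factors of $M$. If $B$ projects onto these factors, then it is a direct product of $m\le k/2$ diagonal copies of $T$, permuted transitively by $A$. The type is $\SD$ if $m=1$, and $\CD$ otherwise. If the projections are proper, then $T\notin[B]$. The type is then $\AS$ if $k=1$; for $k\ge2$ it is $\TW$ if $B=1$, and $\PA$ otherwise. In particular, the type is determined by $M$ and $[B]$.

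The following count extends the one in \cite[Section~4]{GGLV}.

\begin{lemma}\label{lem:count}
Let $M\cong T^k$ be a minimal normal subgroup of a group $L$, with $T$ simple and $C_L(M)=1$. Then $T$ occurs fewer than $k/2$ times in $[L/M]$. If $L$ is quasiprimitive with point-stabiliser $A$, then $T$ occurs fewer than $k$ times in $[A]$.
\end{lemma}
\begin{proof}
The group $L/M$ embeds in $\Out(T)\wr\Sym(k)$, and $\Out(T)$ is soluble by the Schreier conjecture. If $T$ occurs $c$ times in $[L/M]$, then $|T|^c$ divides $k!$. As $4$ divides $|T|$ and $2^k$ does not divide $k!$, we get $2c<k$. Finally, $A/B\cong L/M$, and $T$ occurs at most $k/2$ times in $[B]$.
\end{proof}

\section{Proof of Theorem~\ref{th:affine}}

Suppose that $L_+$ is compatible with $L_-$ but not permutation isomorphic to it, and take a minimal witness. Put $K=K_-$, and use a tilde for images in $H/K=L_-$. Let $V=N/K$ be the socle of $L_-$, an elementary abelian $p$-group. Then $H_-$ is maximal in $H$, both $H_-$ and $H_+$ have index $|V|$, and $A=\wt H_-$ acts faithfully and irreducibly on $V$. If a normal subgroup of $H$ is not contained in $K$, then it supplements $H_-$ and its image contains $V$.

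For soluble groups, the reduction to $\bO_p(H)=1$ and the device of making $\varphi$ preserve a Sylow or Hall subgroup go back to~\cite{IR}, and a reduction to a Fitting subgroup of prime-power order is in~\cite{GR}. The remaining configurations are dealt with in Sections~\ref{sec:ff}--\ref{sec:count}.

\subsection{Chief factors}
For $Y\le H$ and a chief factor $U=U_1/U_2$ of $H$, put $U_Y=(Y\cap U_1)U_2/U_2$. We say that $Y$ \emph{covers} $U$ if $U_Y=U$, and \emph{avoids} $U$ if $U_Y=1$. As $U$ runs over the factors of a chief series of $H$, the groups $U_Y$ are the factors of a normal series of $Y$, and $|H:Y|=\prod|U:U_Y|$.

\begin{lemma}\label{lem:cover}
Both $H_-$ and $H_+$ cover every chief factor of $H$ that is not a $p$-group.
\end{lemma}
\begin{proof}
Let $Y=H_\eps$. For abelian factors, use the fact that $|H:Y|$ is a power of $p$. Let $\nu(G)$ be the product of the orders of the nonabelian composition factors of $G$. Then $\nu(Y)=\nu(H_-)=\nu(H)$. Taking products over the nonabelian factors of a chief series, we get
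\[
\prod|U|=\nu(H)=\nu(Y)=\prod\nu(U_Y)\le\prod|U_Y|,
\]
so each of these factors is covered.
\end{proof}

\begin{lemma}\label{lem:finish}
No normal $p$-nilpotent subgroup $F$ of $H$ satisfies $FH_-=FH_+=H$.
\end{lemma}
\begin{proof}
Suppose that $F$ does, and fix a chief series of $H$ through $K$ and $N$. Let $U$ be a factor that is a $p$-group. Then $\bO_{p'}(F)$ centralises $U$, so $F$ induces a normal $p$-subgroup of the irreducible group $\Aut_H(U)$. Hence $F$ centralises $U$, and $\Aut_{H_\eps}(U)=\Aut_H(U)$. It follows that $H_\eps$ covers or avoids $U$. Together with Lemma~\ref{lem:cover}, this shows that $\ch_p(H_\eps)$ is obtained from $\ch_p(H)$ by deleting the members given by the avoided factors.

Now $H_-$ avoids only $V$, and $\ch_p(H_-)=\ch_p(H_+)$. So $H_+$ avoids just one factor $U=U_1/U_2$, and $(U,\Aut_H(U))$ is equivalent to $(V,\Aut_H(V))$. All other factors are covered, so $H_+\cap U_1=U_2$ and $H_+U_1=H$. Thus $U_1$ induces a regular normal subgroup of $L_+$, and $L_+$ is permutation isomorphic to $U\rtimes\Aut_H(U)$ acting on $U$. By~\eqref{eq:hol}, it is permutation isomorphic to $L_-$, a contradiction.
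\end{proof}

\subsection{The generalised Fitting subgroup}
Let $O=\bO_p(H)$ and $\overline H=H/O$. No chief factor of $\overline H$ inside $\bF^*(\overline H)$ is a $p$-group, so $\bF^*(\overline H)\le\overline H_\eps$ by Lemma~\ref{lem:cover}. The normal subgroups $\bO_p(\overline H_\eps)$ and $\bF^*(\overline H)$ of $\overline H_\eps$ meet trivially, and hence commute. As $\bF^*(\overline H)$ contains its centraliser, $\bO_p(\overline H_\eps)=1$. Therefore $\bO_p(H_\eps)=O\cap H_\eps$, and $\varphi(O\cap H_-)=O\cap H_+$.

If $O\not\le K$, then $OH_-=H$, and $OH_+=H$ by comparing orders. This contradicts Lemma~\ref{lem:finish}. So $O\le K$ and $\varphi(O)=O$, and Lemma~\ref{lem:inv} gives
\[
\bO_p(H)=1,\qquad \bF^*(H)\le H_-\cap H_+.
\]
No component of $H_\eps$ can centralise $\bF^*(H)$, so $\bE(H_-)=\bE(H)=\bE(H_+)$. By Lemma~\ref{lem:inv}, $\bE(H)=1$.

Hence there is a prime $q\ne p$ with $R=\bO_q(H)\ne1$. Put $S=\bO_q(H_-)$. Then $S\cap K=R$ and $R\le\bO_q(H_+)=\varphi(S)$. We claim that
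\begin{equation}\label{eq:JS}
\bJ(S)\not\le K.
\end{equation}
Otherwise $\bJ(S)=\bJ(R)$, and the largest elementary abelian subgroups of $R$, $S$ and $\varphi(S)$ have the same order. Then $\bJ(R)\le\bJ(\varphi(S))=\varphi(\bJ(R))$. So $\varphi$ preserves the nontrivial normal subgroup $\bJ(R)$ of $H$, contrary to Lemma~\ref{lem:inv}.

Since $[S,K]\le R$, the normal subgroup $C=C_H(K/R)$ contains $S$, and is not contained in $K$. Thus $N=(N\cap C)K$. The group $(N\cap C)/R$ is nilpotent, as it has the central subgroup $(K\cap C)/R$ with quotient $V$. Let $X/R$ be its Sylow $p$-subgroup. Then
\begin{equation}\label{eq:X}
X\trianglelefteq H,\qquad \wt X=V,\qquad [X,K]\le R.
\end{equation}
The group $X$ is soluble and $\bF(X)=R$, so $[X,C_H(R)]\le C_X(R)\le R$. Hence $C_H(R)$ centralises $V$, and lies in $N$. For every prime $\ell\ne q$, we deduce that $\bO_\ell(H_-)\le C_H(R)\cap H_-\le K$. But~\eqref{eq:JS} was proved for any prime dividing $|\bF(H)|$, so $\bO_\ell(H)=1$. Therefore $\bF^*(H)=R$ and $C_H(R)\le R$.

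\subsection{Applying Glauberman's theorem}\label{sec:ff}
Let $P$ be a Sylow $q$-subgroup of $H_-$. Both $P$ and $\varphi(P)$ are Sylow subgroups of $H$. Replacing $H_+$ by a conjugate, and composing $\varphi$ with that conjugation, we may assume that $\varphi(P)=P$. Lemma~\ref{lem:inv} now gives:
\begin{equation}\label{eq:char}
\begin{gathered}
\text{a normal subgroup of $H$ that normalises a nontrivial}\\
\text{characteristic subgroup of $P$ is contained in $K$.}
\end{gathered}
\end{equation}

Let $G=XS$. This is a soluble $\{p,q\}$-group with Sylow $q$-subgroup $S$. It is normal in $H=XH_-$, so $\bO_{q'}(G)\le\bO_p(H)=1$. Define $Z_0$, $Z$ and $G_1$ as in Theorem~\ref{th:glaub}.

By~\eqref{eq:JS}, $\bJ(S)$ is not normal in $H$, so $N_H(\bJ(S))=H_-$ by maximality. We also have $C_H(Z_0)\le H_-$. Indeed, otherwise $Z_0\trianglelefteq H$ by maximality, and $C_H(Z_0)$ is a normal subgroup not contained in $K$. But $\bZ(P)\le C_H(R)\le S\le P$ gives $\Omega_1(\bZ(P))\le Z_0$, contradicting~\eqref{eq:char}.

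As $G\not\le H_-$, it follows that $G\ne C_G(Z_0)N_G(\bJ(S))$, and Theorem~\ref{th:glaub} applies. The subgroups $Z$ and $G_1$ are characteristic in $G$, and hence normal in $H$. The normal subgroup $C_H(Z)$ lies in $H_-$, and hence in $K$. Thus $\wt G_1$ is a quotient of $E_1\times\cdots\times E_r$. By~\eqref{eq:JS}, $V\le\wt G_1\le V\wt S$, so $V$ is the Sylow $p$-subgroup of $\wt G_1$.

Consequently $\{p,q\}=\{2,3\}$. The Sylow $p$-subgroup $Y_i$ of $E_i$ is normal; it is cyclic of order $3$ if $q=2$, and quaternion of order $8$ if $q=3$. We obtain an $H$-equivariant epimorphism
\begin{equation}\label{eq:epi}
Y_1/\Phi(Y_1)\times\cdots\times Y_r/\Phi(Y_r)\longrightarrow V.
\end{equation}

\subsection{The Thompson subgroup of $P$}
Put $J=\bJ(P)$, so that $\varphi(J)=J$.

\begin{lemma}\label{lem:J}
We have $\wt J\le\bO_q(A)$ and $C_V(J)=1$.
\end{lemma}
\begin{proof}
The $W_i$ are precisely the nontrivial irreducible $G_1$-submodules of $Z$. So $H$ permutes them, and permutes the $E_i$ in the same way. Let $D$ be the kernel of this action of $H_-$. On $Y_i/\Phi(Y_i)$, the group $D$ induces a subgroup of $\GL(1,3)$ if $q=2$, and of $\GL(2,2)$ if $q=3$. In both cases the induced group has a normal Sylow $q$-subgroup. As $\wt D$ is faithful on $V$, it follows from~\eqref{eq:epi} that $\wt D$ has a normal Sylow $q$-subgroup. This subgroup lies in $\bO_q(A)$, so for the first assertion it suffices to prove that $J\le D$.

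Let $Q$ be an elementary abelian subgroup of $P$ of largest order. Fix $i$, let $m$ be the length of the $Q$-orbit of $W_i$, and let $W\le P$ be the product of the members of this orbit. Put $Q_1=N_Q(W_i)$, $Q_0=C_Q(W_i)$ and $t=|Q_1:Q_0|$. Since $Q_1/Q_0$ is a $q$-subgroup of $\GL(2,q)$, we have $t\in\{1,q\}$ and
\[
|C_W(Q)|\le|C_{W_i}(Q_1)|=q^2/t.
\]
Since $Q$ is abelian, $Q_0$ centralises $W$ and $Q_0\cap W\le C_W(Q)$. So $Q_0W$ is elementary abelian, and
\[
mt|Q_0|=|Q|\ge|Q_0W|\ge\frac{|Q_0||W|}{|C_W(Q)|}\ge q^{2m-2}t|Q_0|.
\]
This forces $m=1$. Hence $Q\le D$, and so $J\le D$.

Let $D_0$ be the preimage of $\bO_q(A)$ in $H_-$. Then $P_0=P\cap D_0$ is a Sylow $q$-subgroup of $D_0=KP_0$, and $J=\bJ(P_0)$. The Frattini argument gives $H_-=KN_{H_-}(P_0)$, so $\wt J\trianglelefteq A$. If $J\le K$, then by~\eqref{eq:X} the group $X$ normalises $RJ$, and hence $\bJ(RJ)=J$. This contradicts~\eqref{eq:char}. Thus $\wt J\ne1$, and $C_V(J)$ is a proper $A$-invariant subgroup of $V$. It is therefore trivial.
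\end{proof}

\subsection{Counting fixed points}\label{sec:count}
For a $p$-group $U$ on which $J$ acts, put $w(U)=|U:C_U(J)|$. If $U_0$ is a $J$-invariant subgroup, then
\begin{equation}\label{eq:w}
w(U_0)\le w(U)\le|U:U_0|\,w(U_0).
\end{equation}
If $U_0$ is also normal, then $w(U)=w(U_0)w(U/U_0)$, because the action is coprime.

Let $F=\bO_{q,p}(H)$, the preimage of $\bO_p(H/R)$. Then $X\le F$ and $\wt F\le\bO_p(L_-)=V$. So $\wt F=V$ and $F\cap H_-=F\cap K$. Let $F_\eps=\bO_{q,p}(H_\eps)$ and $U_\eps=F_\eps/\bO_q(H_\eps)$. Since $\varphi(J)=J$, we have
\[
w(U_-)=w(U_+).
\]
Moreover $F\cap H_\eps\le F_\eps$ and $F\cap\bO_q(H_\eps)=R$, so $(F\cap H_\eps)/R$ embeds in $U_\eps$ as a $J$-invariant normal subgroup.

We have $F_-\cap K=\bO_{q,p}(K)=F\cap K$. Hence the quotient of $U_-$ by the image of $(F\cap K)/R$ is $\wt F_-/\wt S$. This quotient is centralised by $J$, since Lemma~\ref{lem:J} gives
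\[
[\wt F_-,\wt J]\le\wt F_-\cap\bO_q(A)\le\wt S.
\]
The same lemma gives $w(V)=|V|$. Therefore
\[
w(U_-)=w((F\cap K)/R)=w(F/R)/|V|.
\]
On the other hand, \eqref{eq:w} gives
\[
w(U_+)\ge w((F\cap H_+)/R)\ge w(F/R)/|F:F\cap H_+|.
\]
Comparing the two, we find that $|F:F\cap H_+|\ge|V|=|H:H_+|$. Thus $FH_+=H=FH_-$. As $F$ is $p$-nilpotent, this contradicts Lemma~\ref{lem:finish}, and Theorem~\ref{th:affine} is proved.\qed

\section{Proof of Theorem~\ref{th:mono}}

\subsection{Necessary conditions}
Suppose that $L_-$ and $L_+$ are compatible, and take a minimal witness. As $|L_-|=|L_+|$, Lemma~\ref{lem:knapp} gives $K_-=K_+$; call this group $K$. Put $L=H/K$ and $M=\soc(L)$, and identify $A_\eps$ with $H_\eps/K$. From $[H_-]=[H_+]$ and $A_\eps/B_\eps\cong L/M$, we obtain $[B_-]=[B_+]$. So $|B_-|=|B_+|$, and the types agree by Section~\ref{sec:types}.

We claim that there is a prime $p$ such that
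\begin{equation}\label{eq:TW}
C=C_H(K/\bO_p(K))\not\le K.
\end{equation}
The argument is familiar from proofs of the Thompson--Wielandt theorem. We may assume that $K\ne1$. If $\bF^*(H_\eps)\le K$ for both signs, then $\bF^*(H_-)=\bF^*(K)=\bF^*(H_+)$, contrary to Lemma~\ref{lem:inv}. So for some $\eps$, either a component of $H_\eps$ or some $\bO_p(H_\eps)$ is not contained in $K$. Such a component centralises $K$, while $[\bO_p(H_\eps),K]\le\bO_p(K)$. This proves~\eqref{eq:TW}.

By quasiprimitivity, $CH_-=H=CH_+$. Hence $H_-$ and $H_+$ induce the same group of automorphisms on $K/\bO_p(K)$, and $\ch^p(H_-,K)=\ch^p(H_+,K)$. Since $H_-\cong H_+$ and
\[
\ch^p(H_\eps)=\ch^p(H_\eps,K)+\ch^p(A_\eps,B_\eps)+\ch^p(L/M),
\]
part (a) follows by cancellation.

If $B_-=1$, then $B_+=1$. If $B_-$ is a nonabelian minimal normal subgroup of $A_-$, then (a) yields an $A_+$-chief factor $U$ of $B_+$ with $(U,\Aut_{A_+}(U))$ equivalent to $(B_-,\Aut_{A_-}(B_-))$. Comparing orders gives $U=B_+$. This proves the converse in (b).

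Now assume that $L$ is simple and $\bF(A_-)=1$. Then $\bF(H_-)=\bF(K)\le\bF(H_+)$, and equality holds because $H_-\cong H_+$. By Lemma~\ref{lem:inv}, $\bF(K)=1$. So $C=C_H(K)$ meets $K$ trivially, and $H=K\times C$ by~\eqref{eq:TW}. Thus $K\times A_-\cong K\times A_+$, and $A_-\cong A_+$ by the Krull--Remak--Schmidt theorem. Conversely, if $A_-\cong A_+$, then the abstract group $L_-\cong L_+$ is itself a witness. This proves (c).

\subsection{Constructing a witness}
It remains to prove the first assertion of (b). The idea, suggested by Gasch\"utz's lemma on lifting generators, is that two epimorphisms onto the same group differ by an automorphism once they are pulled back to a suitable cover.

Identify $L_-$ and $L_+$ with one abstract group $L$, with socle $M$, and let $\pi\colon L\to L/M$ be the quotient map. Note that $\pi(A_\eps)=L/M$. Identify both pairs $(B_\eps,\Aut_{A_\eps}(B_\eps))$ with one pair $(B,\Gamma)$, and let $\rho_\eps\colon A_\eps\to\Gamma$ be the epimorphism given by conjugation. Put
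\[
I=\{(a_-,a_+)\in A_-\times A_+:\pi(a_-)=\pi(a_+)\}.
\]
The projections $\alpha_\eps\colon I\to A_\eps$ are surjective. So all fibres of $\rho_-\alpha_-$ and $\rho_+\alpha_+$ have size $|I|/|\Gamma|$, and there is a permutation $\sigma$ of the set $I$ with
\begin{equation}\label{eq:sigma}
\rho_+\alpha_+\sigma=\rho_-\alpha_-.
\end{equation}

Extend $\alpha_-$, $\alpha_+$ and $\sigma$ to the free group on the set $I$. As $\sigma$ has finite order, $\bigcap_j\sigma^j(\ker\alpha_-\cap\ker\alpha_+)$ is a normal subgroup of finite index. Let $X$ be the quotient. We now have epimorphisms $\alpha_\eps\colon X\to A_\eps$ and an automorphism $\sigma$ of the finite group $X$, satisfying~\eqref{eq:sigma} and $\pi\alpha_-=\pi\alpha_+$. Define
\[
H=\{(g,x)\in L\times X:\pi(g)=\pi\alpha_-(x)\}.
\]
The projection $H\to L$ is surjective. If $H_\eps$ is the preimage of $A_\eps$, then $H$ induces $L_\eps$ on the cosets of $H_\eps$. The normal subgroup $B_\eps\times1$ of $H_\eps$ has the complement $\{(\alpha_\eps(x),x):x\in X\}$. So $H_\eps\cong B\rtimes X$, where $X$ acts through $\rho_\eps\alpha_\eps$. By~\eqref{eq:sigma}, $H_-\cong H_+$, and we have a witness.\qed

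\section{Proof of Theorem~\ref{th:class}}

\subsection{$L_-$ and $L_+$ are abstractly isomorphic}
If a minimal normal subgroup has nontrivial centraliser, then the groups are permutation isomorphic by~\eqref{eq:hol}. So they are compatible and (a) holds.

Otherwise Theorem~\ref{th:mono} applies, and compatibility forces the types to be equal. By our exclusion, the common type is $\TW$, $\SD$ or $\CD$. In type $\TW$ we have $B_-=B_+=1$, and the groups are compatible by Theorem~\ref{th:mono}(b).

In types $\SD$ and $\CD$, the group $B_\eps$ is a nonabelian minimal normal subgroup of $A_\eps$. By Theorem~\ref{th:mono}(b), compatibility amounts to equivalence of the two pairs $(B_\eps,\Aut_{A_\eps}(B_\eps))$. The socle of $\Aut_{A_\eps}(B_\eps)$ is $\Inn(B_\eps)\cong B_\eps$, so each pair is determined by its second member as an abstract group. This gives (c).

\subsection{$L_-$ and $L_+$ are not abstractly isomorphic}
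Suppose that they are compatible. Neither is affine, by Theorem~\ref{th:affine}. In a minimal witness, $K_-<K_+$ by Lemma~\ref{lem:knapp}. Put $L=L_-=H/K_-$ and $N=K_+/K_-$. Since $[H_-]=[H_+]$, we have $[A_-]=[H_+/K_-]\supseteq[N]$.

Let $N_1\cong T^k$ be a minimal normal subgroup of $L$ contained in $N$, with $T$ simple. Then $T$ occurs at least $k$ times in $[A_-]$, so $N_2=C_L(N_1)\ne1$ by Lemma~\ref{lem:count}. By Section~\ref{sec:types}, $N_2\cong T^k$ is a regular minimal normal subgroup with centraliser $N_1$. Hence
\[
A_-\cong L/N_1\cong\Aut_L(N_2).
\]
The last group has the minimal normal subgroup $\Inn(N_2)$, whose centraliser is trivial. By Lemma~\ref{lem:count}, $T$ occurs fewer than $2k$ times in $[A_-]$. Thus $N_2\not\le N$, and so $N\le C_L(N_2)=N_1$.

Therefore $L_+=L/N_1$. Its socle $M$ is the isomorphic image of $N_2$, and is regular because the degree is $|N_2|$. Put $\Gamma=\Aut_{L_+}(M)$, which corresponds to $\Aut_L(N_2)$. By~\eqref{eq:hol}, $L_-$ is permutation isomorphic to $M\rtimes\Gamma$ acting on $M$.

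Identify $\Omega$ with $M$, so that $L_+=M\rtimes\Gamma_0$ with $\Gamma_0\le\Aut(M)$ and $\Gamma=\Inn(M)\Gamma_0$. Let $C=C_{\Sym(\Omega)}(M)$. Since $CM=M\rtimes\Inn(M)$, we have
\begin{equation}\label{eq:CL}
CL_+=M\rtimes\Gamma,
\end{equation}
and (d) holds.

\subsection{The pairs in (d) are compatible}
The construction generalises \cite[Example~7.1]{GGLV}. Assume (d), and define $\Gamma_0$, $\Gamma$ and $C$ as above, so that~\eqref{eq:CL} holds. Since $M=\soc(L_+)$ has trivial centre, $C\cap L_+=1$. So $|L_-|>|L_+|$ and $\Gamma\cong L_+$.

Let $H=CL_+$, $H_-=\Gamma$ and $H_+=C\Gamma_0$. Inversion on $M$ is a permutation of $\Omega$ that centralises $\Gamma_0$ and conjugates $C$ to $M$. Hence $H_+\cong M\Gamma_0=L_+\cong H_-$. On the cosets of the point-stabiliser $H_-$, the group $H$ induces $L_-$. On the cosets of $H_+$, it acts as $H/C\cong L_+$ does on the cosets of $\Gamma_0$. So $H$ is a witness.\qed

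\section{Examples for Theorems~\ref{th:affine}, \ref{th:class} and~\ref{th:mono}}\label{sec:examples}

Outside the affine case, one quasiprimitive group is not enough even to make one local action a quotient of the other.

\begin{example}
In $H=\Sym(5)\times\Alt(5)$, take the isomorphic subgroups $H_-=\langle(1\,2)\rangle\times\Alt(5)$ and $H_+=\Alt(5)\times\langle(1\,2)(3\,4)\rangle$. Then $L_-\cong\Sym(5)$ is quasiprimitive of degree $60$, while $L_+\cong\Cy_2\times\Alt(5)$.
\end{example}

Next, isomorphic primitive groups of the same degree and type need not be compatible.

\begin{example}
Let $T=\Alt(5)$ and $L=(T\times T)\rtimes\langle\tau\rangle$, where the involution $\tau$ swaps the coordinates. With $s=(1\,2)$, put
\[
A_-=\{(t,t):t\in T\}\langle\tau\rangle,\qquad A_+=\{(t,t^s):t\in T\}\langle\tau\rangle.
\]
Both coset actions are primitive, of type $\SD$ and degree $60$. Here $\Aut_{A_-}(B_-)\cong\Alt(5)$ and $\Aut_{A_+}(B_+)\cong\Sym(5)$, so they are not compatible by Theorem~\ref{th:class}.
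\end{example}

Finally, $\ch^p$ cannot be replaced by $\ch$ in Theorem~\ref{th:mono}(a).

\begin{example}
Let $U_1=U_2=\mathbb F_2^2$ and $Z=U_1\otimes U_2$. Let $P$ be the group on $U_1\times U_2\times Z$ with multiplication
\[
(u_1,u_2,z)(u_1',u_2',z')=(u_1+u_1',\,u_2+u_2',\,z+z'+u_1\otimes u_2').
\]
Let $\Cy_3$ act irreducibly on $U_1$, trivially on $U_2$, and in the induced way on $Z$, and put $E=P\rtimes\Cy_3$. The normal subgroups $U_1Z$ and $U_2Z$ of $E$ are elementary abelian of order $2^6$. They have complements $U_2\times\Cy_3\cong\Cy_2\times\Cy_6$ and $U_1\rtimes\Cy_3\cong\Alt(4)$, respectively, and these act faithfully on them.

So $\AGL(6,2)$ has two subgroups isomorphic to $E$ that contain the translations, with images $\Cy_2\times\Cy_6$ and $\Alt(4)$ in $\GL(6,2)$. The actions of the simple group $\GL(6,2)$ on the cosets of these images are therefore compatible. Only the second point-stabiliser has a chief factor of order $4$.
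\end{example}

This example also shows that the sufficient condition in Theorem~\ref{th:mono}(b) is not always necessary. A complete criterion for isomorphic groups of type $\AS$ or $\PA$ remains to be found.

\end{document}
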